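\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tang}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{question}{\sc Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Tangential varieties of Segre-Veronese varieties]{Tangential varieties of products of lines and of Veronese varieties of degree at least three are never defective}
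\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all secant varieties of the tangential variety of a Segre-Veronese variety with at least two factors have the expected dimension, provided that each factor is a line or has degree at least three. For $\PP^m\times\PP^1$ we settle all bi-degrees and find an infinite defective family. We also classify all projective surfaces whose tangential variety is defective.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a secant variety measures how many tensors are sums of a given number of tensors of a prescribed shape. Decomposable partially symmetric tensors form the Segre-Veronese varieties, and their first-order deformations fill the corresponding tangential varieties. This paper is about sums of tensors of the second kind. We work over $\CC$.

Let $X\subset\PP^{N-1}$ be an irreducible non-degenerate variety of dimension $n$. Its {\bf tangential variety} $\tang(X)$ is the closure of the union of the tangent spaces at its smooth points. Counting parameters shows that the $s$-th secant variety of $\tang(X)$ satisfies
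$$\dim\sigma_s(\tang(X))\le\min\{N,(2n+1)s\}-1 .$$
We say that $\tang(X)$ is {\bf $s$-defective} if the inequality is strict. A {\bf Segre-Veronese variety} is $\PP^{n_1}\times\dots\times\PP^{n_k}$ embedded by $\cO(d_1,\dots,d_k)$, with $n_i,d_i\ge1$. Here $n=\sum n_i$ and $N=\prod\binom{n_i+d_i}{d_i}$.

\begin{question}\label{q}
Which Segre-Veronese varieties have a defective tangential variety?
\end{question}

The closest earlier results are the following.
\begin{enumerate}
\item[1.] {\it One factor.} Abo and Vannieuwenhoven \cite{AV18} completed the classification conjectured in \cite{CGG02}, after a reduction to cubics in \cite{BCGI09}.
\item[2.] {\it Two lines.} Catalisano and Oneto \cite{CO20} proved that $\PP^1\times\PP^1$ gives no defective case.
\item[3.] {\it More lines.} Ballico \cite{Bal22} proved non-defectivity for $(\PP^1)^n$ when $(d_1+1)(d_2+1)\ge38$ and $d_3,\dots,d_n\ge3$. Under numerical assumptions, he also treated $\PP^m\times(\PP^1)^{n-m}$ with all degrees at least $3$. For arbitrary $X$, he treated sufficiently high powers of an ample line bundle.
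\item[4.] {\it Any product.} By a theorem of Blomenhofer and Casarotti \cite{BC23}, if $\dim\tang(X)=2n$, then a defect is possible only for $|s-\frac N{2n+1}|<2n+1$.
\end{enumerate}
For the secant varieties of $X$ itself, products of lines are treated in \cite{LP13}, and products with all degrees at least $3$ in \cite{GO22,ABGO24,Bal24}. Our main result answers Question \ref{q} for both classes and for all their mixtures. Call a Segre-Veronese variety {\bf admissible} if, for each $i$, either $n_i=1$ or $d_i\ge3$.

\begin{mainthm}\label{A}
Let $X$ be an admissible Segre-Veronese variety with at least two factors. Then, for every $s\ge1$,
$$\dim\sigma_s(\tang(X))=\min\{N,(2n+1)s\}-1 .$$
\end{mainthm}

The bound $3$ cannot be lowered, even for planes. On $\PP^2\times\PP^2$ we have $N=9s$ in bi-degree $(1,2)$ with $s=2$, and in bi-degree $(2,2)$ with $s=4$. Both cases are defective by Lemma \ref{terracini}. In the first, a product of three linear forms is triple at two given points. In the second, take the square of a $(1,1)$-form through four tangent vectors. There are also infinite defective families.

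\begin{mainthm}\label{B}
Let $X=\PP^m\times\PP^1$ be embedded in bi-degree $(2,e)$, and put $j=2s-(m+1)e/2$. Then $\tang(X)$ is $s$-defective if and only if $e$ is even and
$$\sqrt{(m+1)e/2}<j\le m .$$
In this case $\sigma_s(\tang(X))$ has codimension $\binom{m+2-j}2$.
\end{mainthm}

Together with Theorem \ref{A} and Lemma \ref{linear}, this settles $\PP^m\times\PP^1$ in all bi-degrees. In particular, no Segre-Veronese threefold with at least two factors has a defective tangential variety. We do not obtain a complete answer to Question \ref{q} for the other non-admissible products.

In dimension two, we remove every hypothesis on the surface from the theorem of \cite{CO20}.

\begin{mainthm}\label{C}
Let $X\subset\PP^{N-1}$ be an irreducible non-degenerate surface. Then $\tang(X)$ is $s$-defective if and only if one of the following holds:
\begin{enumerate}
\item $s=2$ and $X\subset\PP^9$ is the cubic Veronese surface;
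\item the projection from some $\PP^{\lambda-1}$ maps $X$ onto a curve, and $\lambda+3s<\min\{N,5s\}$;
\item the projection from some $\PP^{\lambda-1}$, $\lambda\ge0$, maps $X$ onto the tangent developable of a curve, and $\lambda+4s<\min\{N,5s\}$.
\end{enumerate}
\end{mainthm}

The proof of Theorem \ref{A} rests on the differential Horace method \cite{AH95,AH00}, which was applied to tangential varieties in \cite{BCGI09,CO20,Bal22}. An induction on the degree has to pass through degrees one and two, where the statement can fail. In those degrees we prove estimates whose error is small enough to be absorbed by the tangent vectors left over in the next step. Theorem \ref{B} comes from a duality for vector bundles on $\PP^1$. Theorem \ref{C} uses contact loci, in the spirit of Chiantini and Ciliberto \cite{CC02}.

\subsection*{Structure of the paper}
Section \ref{s2} turns the question into an interpolation problem and sets up the inductive step. Section \ref{s3} deals with degrees one and two, and contains the proof of Theorem \ref{B}. Theorems \ref{A} and \ref{C} are proved in Sections \ref{s4} and \ref{s5}.

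\section{Secant varieties and $0$-dimensional schemes}\label{s2}

\subsection{Terracini's Lemma and $(3,2)$-points}
Let $S$ be the $N$-dimensional space of sections which embeds $X$. We call its elements {\it forms}. Fix a smooth point $p$, a tangent vector $v\neq0$ at $p$, local coordinates and a local trivialization. We use five schemes supported at $p$. Each is given by the vanishing of the following expressions, where $w$ runs over all tangent vectors.
$$\begin{array}{llll}
\sP&\text{simple point}& f(p)&\text{length }1,\\
\sJ&\text{jet}& f(p),\ \partial_vf(p)&\text{length }2,\\
\sD&\text{double point}& f(p),\ \partial_wf(p)&\text{length }n+1,\\
\sC&& f(p),\ \partial_wf(p),\ \partial_v^2f(p)&\text{length }n+2,\\
\sT&(3,2)\text{-point}& f(p),\ \partial_wf(p),\ \partial_v\partial_wf(p)&\text{length }2n+1.
\end{array}$$
Let $h_X(s)$ be the dimension of the space of forms vanishing on $s$ general $(3,2)$-points.

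\begin{lemma}[\cite{CGG02}]\label{terracini}
We have $\dim\sigma_s(\tang(X))=N-1-h_X(s)$.
\end{lemma}
\begin{proof}
Let $\varphi(p)\in S^*$ be evaluation at $p$. The cone over $\sigma_s(\tang(X))$ is parametrized by
\begin{equation}\label{psi}
\Psi:(p_i,v_i,c_i)_{i=1}^s\longmapsto\sum_i\big(c_i\varphi(p_i)+\partial_{v_i}\varphi(p_i)\big).
\end{equation}
The image of $d\Psi$ is spanned by the functionals defining the $s$ schemes $\sT$.
\end{proof}

Put $z^+=\max\{z,0\}$. The {\it expected value} of $h_X(s)$ is its lower bound $(N-(2n+1)s)^+$. We call $X$ {\bf good} if it is attained for all $s$. It suffices to check the {\it critical values} $\lfloor N/(2n+1)\rfloor$ and $\lceil N/(2n+1)\rceil$. By semicontinuity, any specialization of the conditions bounds $h_X(s)$ from above.

\begin{lemma}\label{free}
Let $\Lambda$ be a finite-dimensional space of sections of a line bundle on an irreducible variety of positive dimension.
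\begin{enumerate}
\item General simple points and jets of total length $\ell$ impose $\min\{\ell,\dim\Lambda\}$ conditions on $\Lambda$.
\item If a general $(3,2)$-point imposes $c>0$ conditions on $\Lambda$, then a general double point imposes at least $(c+1)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ratio of two independent sections has a non-zero differential. This gives (1), one scheme at a time. For (2), let a general double point impose $c'$ conditions. Near $p$, these are spanned by $\varphi$ and $c'-1$ of its partial derivatives. Applying $\partial_v$ adds at most $c'-1$ new ones.
\end{proof}

We use the following results.

\begin{theorem}\label{known}
{\rm(1) \cite{CO20}} The surface $\PP^1\times\PP^1$ is good in every bi-degree.

{\rm(2) \cite{AV18}} Let $Y$ be $\PP^\nu$ embedded in degree $d\ge3$. Then $h_Y(s)$ has the expected value, except when $d=3$ and $s=\nu\in\{2,3,4\}$.
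\end{theorem}

We call these three cubic Veronese varieties {\bf exceptional}. For them $h_Y(\nu-1)=5,6,8$ respectively, and $h_Y(\nu+1)=0$. Each further point imposes no more conditions than the previous one, so
\begin{equation}\label{exc}
h_Y(\nu)\le\nu .
\end{equation}

\subsection{The differential Horace method}

\begin{notation}
Until the end of Section \ref{s4}, $Y$ is a Segre-Veronese variety of dimension $\nu\ge1$ whose space of forms has dimension $M$. We write $X=X_{m,d}$ for $\PP^m\times Y$, with degree $d$ on $\PP^m$, so that $n=m+\nu$. Let $H=\PP^{m-1}\times Y$ be cut out by a coordinate $x$ of $\PP^m$. A $(3,2)$-point is {\it tangent to $H$} if $p\in H$ and $v\in T_pH$. We call $X$ {\bf $b$-good} if it is good and $\lfloor N/(2n+1)\rfloor$ points of type $\sT$ still impose independent conditions when $b$ of them are tangent to $H$.

For $d\ge2$, let $N_0$ be the dimension of the space of forms on $H$. Let $N_1,N_2$ be the dimensions of the spaces of forms on $X$ with $d$ replaced by $d-1,d-2$. Thus $N=N_0+N_1$. Let $h_1(t,b)$ be the dimension of the space of forms of degree $d-1$ through $t$ general $(3,2)$-points and $b$ general ones tangent to $H$. Let $h_2(t)$ be that of the forms of degree $d-2$ through $t$ general $(3,2)$-points. For $d=2$ we have $h_2=h_Y$.
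\end{notation}

If all degrees of $Y$ are at least $3$, or if $Y$ is admissible with $\nu\ge3$ and all degrees at least $2$, then
\begin{equation}\label{M}
M\ge\binom{\nu+3}3=2\nu^2+2+\binom{\nu-1}3 .
\end{equation}
Indeed, $\binom{i+3}3\binom{j+3}3\ge\binom{i+j+3}3$ and $3\binom{i+3}3\ge\binom{i+4}3$ for $i,j\ge1$, and $3^3\ge\binom63$.

\begin{lemma}\label{horace}
Let $d\ge2$ and $a,b,t\ge0$. Let $Z\subset H$ be a general union of $b$ schemes of $H$, each of type $\sP$, $\sJ$ or $\sD$, of total length $\ell$. Let $h_0$ be the dimension of the space of forms on $H$ through $Z$ and $a$ general $(3,2)$-points of $H$. Then
$$h_X(a+b+t)\le h_0+\max\{h_1(t,b)+\ell-2a,\ h_2(t)\}.$$
The same bound holds when $a$ of the $a+b+t$ points are tangent to $H$.
\end{lemma}
\begin{proof}
Write a form as $f=\varepsilon^9f_0+xg$, where $f_0$ does not involve $x$. We let $\varepsilon\to0$ and take limits of conditions on $(f_0,g)$. Off $H$, we may replace $f$ by $F=g+\varepsilon^9f_0/x$. Below, $v$ and $w$ are tangent to $H$, and a subscript $H$ means that only such derivatives are taken.

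Put $a$ points tangent to $H$. Each imposes $\sT_H$ on $f_0$ and a jet of $H$ on $g$. Fix $t$ general points off $H$. In the limit, each imposes $\sT$ on $g$. The other $b$ points approach $H$ as follows, according to the type of the component of $Z$.
\begin{itemize}
\item Type $\sJ$: take $x=\varepsilon^6$ and direction $v$. The conditions are $\sT_H$ on $F$ and $\sJ$ on $\partial_xF=\partial_xg-\varepsilon^{-3}f_0$. They tend to $\sT_H$ on $g$ and $\sJ$ on $f_0$.
\item Type $\sD$: take $x=\varepsilon^6$ and direction $\partial_x$. The conditions are $\sD_H$ on $F$, $\sD_H$ on $\partial_xF$, and the vanishing of $x\partial_x^2F+2\partial_xF=x\partial_x^2g+2\partial_xg$. They tend to $\sD$ on $g$ and $\sD_H$ on $f_0$.
\item Type $\sP$: take $x=\varepsilon^4$ and direction $v+\varepsilon\partial_x$. The leading term of $(\partial_v+\varepsilon\partial_x)\partial_xF$ is $2\varepsilon^{-2}f_0$. The contribution of $f_0$ to the other $2n$ conditions tends to zero.
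\end{itemize}
In each case, the limit conditions on $g$ are those of a $(3,2)$-point tangent to $H$ with $2$, $n$ or $1$ of them omitted.

The limit conditions on $f_0$ leave dimension $h_0$. Before the $a$ jets are imposed, $g$ lies in a space $\Lambda$ of dimension at most $h_1(t,b)+\ell$. The kernel of the restriction of $\Lambda$ to $H$ has dimension at most $h_2(t)$. Now apply Lemma \ref{free}(1) to the $a$ jets and to the image of this restriction.
\end{proof}

\begin{proposition}\label{step}
Let $d\ge2$ and let $H$ be good. Write $N_0=(2n-1)a+r$ with $0\le r\le2n-2$, and put $\beta=\max\{1,\lceil r/2\rceil\}\le n-1$. Assume that, for $t,b\ge0$:
\begin{enumerate}
\item[(I)] $h_1(t,b)=N_1-(2n+1)(t+b)$ whenever $b\le\beta$ and $(2n+1)(t+b)\le N_1-2a+2n-2$;
\item[(II)] $h_2(t)=0$ whenever $(2n+1)t\ge N_1-2a-(2n-1)\beta-1$.
\end{enumerate}
Then $X$ is $a$-good. Condition {\rm(I)} holds if $a\ge n-1$ and $X_{m,d-1}$ is $\beta$-good.
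\end{proposition}
\begin{proof}
Let $s$ be critical and put $\delta=N-(2n+1)s$. Then $|\delta|\le2n$ and
$$(2n+1)(s-a)=N_1-2a+r-\delta .$$
We apply Lemma \ref{horace} with $Z$ made of jets and at most one simple point, so that $b=\lceil\ell/2\rceil$.
\begin{itemize}
\item If $\delta\ge0$, take $\ell=(r-\delta)^+$ and $t=s-a-b$.
\item If $\delta<0$ and $r-\delta\le2n-2$, take $\ell=r$ and $t=s-a-b$.
\item If $r-\delta\ge2n-1$, use $a+1$ in place of $a$, with $\ell=0$ and $t=s-a-1$.
\end{itemize}
In each case $t$ and $b$ satisfy the inequalities in (I) and (II). The threshold in (II) is positive because $h_2(0)>0$, so $t>0$. In the first two cases the lemma gives
$$h_X(s)\le(r-\ell)+(\delta-r+\ell)^+=\delta^+ .$$
In the third it gives $h_X(s)\le(2n-1-r+\delta)^+=0$. The last assertion follows from the definitions.
\end{proof}

\section{Lemmata}\label{s3}

\subsection{Degree one}
The first lemma adapts the splitting method of \cite{AOP09}.

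\begin{lemma}\label{linear}
Let $Y$ be good or exceptional, let $X=X_{m,1}$, and put $\delta=N-(2n+1)s$. Then $h_X(s)\le\max\{\delta,2m(\nu-1)\}$. Moreover, $h_X(s)=\delta^+$ if $|\delta|\ge2m(\nu-1)$ or if $m+1$ divides $s$. In particular, $X$ is good when $\nu=1$.
\end{lemma}
\begin{proof}
Write $f=\sum x_jf_j$ and $s=q_0+\dots+q_m$, with the $q_j$ differing by at most $1$. Put $q_j$ points in the fibre over the $j$-th coordinate point of $\PP^m$, with directions along $Y$. Each imposes $\sT$ on $f_j$ and a jet on every other $f_i$. By Lemma \ref{free}(1),
$$h_X(s)\le\sum_j\big(h_Y(q_j)-2(s-q_j)\big)^+=\sum_j\delta_j^+,\qquad\delta_j=M-(2\nu-1)q_j-2s .$$
If $Y$ is exceptional and $q_j=\nu$, both summands vanish, by \eqref{exc} and $s-q_j\ge\nu-1$. The $\delta_j$ add up to $\delta$ and differ by at most $2\nu-1$. If no two have opposite signs, then $h_X(s)=\delta^+$. Otherwise all $|\delta_j|\le2\nu-2$, and at most $m$ of them have a given sign. Then $h_X(s)\le2m(\nu-1)$ and $|\delta|<2m(\nu-1)$.
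\end{proof}

For even $s$, the argument of the next lemma appears in \cite{Bal22}.

\begin{lemma}\label{line1}
Let $Y$ be admissible, and good or exceptional, with $\nu\ge2$. Write $M=(2\nu+3)q+\rho$ with $0\le\rho\le2\nu+2$. Then $X_{1,1}$ is $q$-good.
\end{lemma}
\begin{proof}
The critical values lie in $\{2q,2q+1,2q+2\}$. The proof of Lemma \ref{linear} settles the even ones, with half of the points tangent to $H$. So let $s=2q+1$ and $\rho>0$, and place $2q$ points as in that proof.

Write $f=f_0+xf_1$. Put the last point at $x=0$, with direction $v+\mu\partial_x$. It imposes $\sD$ on $f_0$, $\sJ$ on $f_1$, and $\partial_v\partial_wf_0+\mu\partial_wf_1=0$ for all $w$. The case $w=v$ gives $\partial_v^2f_0=0$. As $\mu\to\infty$, we therefore get $\sC$ on $f_0$ and $\sD$ on $f_1$.

Let $\Lambda$ be the space of forms on $Y$ through $q$ general $(3,2)$-points. It has dimension $2q+\rho$. Each $f_i$ also vanishes on $q$ general jets, so it suffices to prove:
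\begin{equation}\label{CD}
\text{on $\Lambda$, $\sD$ imposes at least $\min\{\rho,\nu+1\}$ conditions, and $\sC$ at least $\min\{\rho,\nu+2\}$.}
\end{equation}

If $Y$ is exceptional with $\nu=3,4$, then $\rho=2$ and Lemma \ref{free}(1) applies. If $Y$ is exceptional with $\nu=2$, then $(q,\rho)=(1,3)$. A $(3,2)$-point and a double point are independent on plane cubics: we can make them kill the coefficients of $1,y_1,y_2,y_1^2,y_1y_2$ and of $y_2^2,y_1y_2^2,y_2^3$.

Now let $Y$ be good. If $2q+\rho\ge2\nu+1$, a further $\sT$ is independent, hence so are $\sC$ and $\sD$. Otherwise $\sT$ imposes $2q+\rho\le2\nu$ conditions. If $2q\ge\nu-1$, then $\rho\le2q+2$, and $\sD$ imposes at least $\rho$ conditions by Lemma \ref{free}(2).

We are left with $2q\le\nu-2$, in which case
$$M\le(2\nu+1)q+2\nu<\nu^2+\nu .$$
However, $M\ge\nu^2+\nu$ unless $Y$ is a product of at most four lines. This follows from \eqref{M} and $2^5\ge30$, because a further line at least doubles $M$. For $\nu=2,3,4$ we get $M\le4,6,17$. So $Y$ is the Segre embedding of $(\PP^1)^2$ or of $(\PP^1)^4$.

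In the first case $q=0$ and \eqref{CD} is clear. In the second, $(q,\rho)=(1,5)$. Put $\sD$ at $(\infty,\dots,\infty)$, where it kills the coefficients of degrees $3$ and $4$. Put $\sT$ at the origin with direction $(1,1,1,1)$. It kills the coefficients of degrees $0$ and $1$, and imposes the four independent conditions $\sum_{j\ne i}c_{ij}=0$ on those of degree $2$. So the two schemes are independent.
\end{proof}

\subsection{Degree two}

\begin{proof}[Proof of Theorem \ref{B}]
Let $z$ be a coordinate on $\PP^1$. Forms are sections of $\Sym^2(\cO^{m+1})(e)$ on $\PP^1$. A general $(3,2)$-point is given by a point $z_i$ and a surjection $\cO^{m+1}\to\cO/(z-z_i)^2$, which is evaluation along its direction. Let $E\subset\cO^{m+1}$ be the common kernel of the $s$ surjections.

Near $z_i$, put $\zeta=z-z_i$ and choose a frame $x_0,\dots,x_m$ of $\cO^{m+1}$ such that $E=\langle\zeta^2x_0,x_1,\dots,x_m\rangle$. The forms through our points are the sections of $\cF(e)$, where locally
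$$\cF=\langle\zeta^3x_0^2,\ \zeta^2x_0x_k,\ x_kx_l\ :\ k,l\ge1\rangle=\Sym^2E+\cO\cdot\zeta^{-1}\eta_i^2,\qquad\eta_i=\zeta^2x_0 .$$
By Serre duality, $H^1(\cF(e))^*$ consists of the sections of $(\Sym^2E)^*(-e-2)$ which vanish at the $s$ points $[\eta_i(z_i)]$ of the bundle of lines in $E$.

For general points, $E$ is balanced. To see this, evaluate along the curve $z\mapsto(z^{\lfloor2sk/(m+1)\rfloor})_{k=0}^m$. Then $H^0(\cO(c))^{m+1}\to\CC[z]/\prod(z-z_i)^2$ has maximal rank for every $c$. Hence
$$E=\cO(-c)^{m+1-j}\oplus\cO(-c-1)^j,\qquad2s=(m+1)c+j,\quad0\le j\le m .$$

Dually, $\cO^{m+1}\subset E^*$ is the kernel of a surjection $E^*\to\bigoplus\cO/(z-z_i)^2$ whose fibre at $z_i$ is $\eta_i(z_i)$. Keep $E^*$ fixed, and replace the $z_i$ and this surjection by general ones. The kernel stays trivial, since triviality is an open condition on $\PP^1$. Dualizing back gives a configuration for which the points $[\eta_i(z_i)]$ are general. By Lemma \ref{free}(1) and semicontinuity,
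$$h^1(\cF(e))=\big(h^1(\Sym^2E(e))-s\big)^+$$
for a general configuration. If this number is positive, then $h^0(\cF(e))=h^0(\Sym^2E(e))$.

So there is a defect exactly when $h^0(\Sym^2E(e))>0$ and $h^1(\Sym^2E(e))>s$. The summands of $\Sym^2E(e)$ have degrees $e-2c$, $e-2c-1$ and $e-2c-2$. The condition thus becomes $e=2c$ and $\binom{j+1}2>s$, that is, $j^2>(m+1)e/2$. In that case $h^0=\binom{m+2-j}2$.
\end{proof}

\begin{lemma}\label{bundle}
On $\PP^m\times\PP^1$ in bi-degree $(2,e)$, put $c=\lfloor(e+1)/2\rfloor$. If $2s\le(m+1)c$ and $2b\le mc$, then $s$ general $(3,2)$-points, $b$ of them tangent to $H$, impose independent conditions.
\end{lemma}
\begin{proof}
In the previous proof, evaluate along $z\mapsto(g(z),1,z^c,\dots,z^{(m-1)c})$, where $g$ has degree $mc$ and vanishes doubly at $b$ of the $z_i$. Multiplying the coordinates by polynomials of degree less than $c$, we span all polynomials of degree less than $(m+1)c$. So $H^1(E(c-1))=0$, and all summands of $E$ have degree at least $-c$. Hence $H^1(\Sym^2E(e))=0$ and $H^1(\cF(e))=0$.
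\end{proof}

\begin{lemma}\label{triangle}
Let $Y$ be a good surface with $M\ge9$. Then $X_{1,2}$ is good. It is $2$-good if $M\ge15$ and $M\ne17,18$.
\end{lemma}
\begin{proof}
{\sc Step 1.} We claim that $q$ general $(3,2)$-points and $p$ general double points of $Y$, of total length $\ell$, leave a space of dimension $(M-\ell)^+$. The only possible exception is dimension $1$ when $\ell=M$ and $p>0$.

We use induction on $p$. Let $\Lambda$ be the space obtained by omitting one double point. If $\ell\ge M$, then $\dim\Lambda\le3$, with equality only for $\ell=M$, and we use Lemma \ref{free}(1). If $\ell<M$, then $\dim\Lambda=M-\ell+3$. By the case $(q+1,p-1)$, a $(3,2)$-point imposes at least $4$ conditions on $\Lambda$. So a double point imposes $3$, by Lemma \ref{free}(2).

It follows that such a union has maximal rank once general simple points or jets are added, at least one of them if $p>0$.

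{\sc Step 2.} Write $f=(z-z_0)^2f_0+\varepsilon(z-z_1)^2f_1+(z-z_2)^2f_2$, with $H=\{z=z_2\}$, and let $\varepsilon\to0$. A point over $z_j$ with direction $\partial_z$ imposes $\sP$ on $f_j$ and $\sD$ on the other two forms. Call it $V_j$. A point over $z_2$ with direction along $Y$ imposes, in the limit, $\sT$ on $f_0$ and $\sJ$ on $f_1$. Call it $U_2$, and define $U_0$ symmetrically. Consider three blocks of points:
$$\begin{array}{c|c|c|c}
\text{block}&U_0,U_2&U_0,U_2,V_0,V_2&V_0,V_1,V_2\\\hline
\text{lengths on }f_0,f_1,f_2&5,4,5&9,10,9&7,7,7
\end{array}$$
Every $s\ge2$ can be written as $2i+4j+3k$ with $i,j,k\ge0$ and $|i-j|\le1$. Use $i$, $j$ and $k$ copies of the three blocks. The three total lengths differ by at most $1$, and each scheme has maximal rank by Step 1. So $h_X(s)$ has the expected value.

If $s=6$ or $s\ge8$, we can take $i+j\ge2$, and then two points are tangent to $H$. This applies to $s=\lfloor3M/7\rfloor$ under the last hypothesis.
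\end{proof}

\begin{lemma}\label{quadratic}
Let $Y$ be good or exceptional, with $\nu\ge2$ and all degrees at least $3$. Assume that $X_{1,2}$ is good. For $1\le m\le\nu$, let $X=X_{m,2}$ and put
$$\gamma_m=(m-1)(m+2\nu),\qquad\delta=N-(2n+1)s .$$
If $|\delta|\ge\gamma_m$, then $h_X(s)=\delta^+$. If $m\ge2$ and $\delta\ge\gamma_m$, up to $n-1$ of the points may be tangent to $H$.
\end{lemma}
\begin{proof}
We use induction on $m$, so let $m\ge2$. Note that $\gamma_m=\gamma_{m-1}+2n-2$. Put $r=N_0-(2n-1)a$. If $\delta\ge\gamma_m$, take the largest $a$ with $r\ge\gamma_{m-1}$. If $\delta\le-\gamma_m$, take the smallest $a$ with $r\le-\gamma_{m-1}$. Then $|r|\le\gamma_m$, and $h_H(a)=r^+$ by induction.

We first check that $a\ge m\nu-1$. By \eqref{M} and $\gamma_{m-1}\le(m-2)(2n-1)$, it suffices that
$$m(m+1)(\nu^2+1)\ge(m\nu+m-3)(2n-1).$$
For $m=2,3$ this reads $2\nu^2-4\nu+9\ge0$ and $6\nu^2-15\nu+12\ge0$. For $m\ge4$ it follows from $5(\nu^2+1)\ge(\nu+1)(4\nu-1)$. In particular, $a\ge n-1$ and $a\ge m(\nu-1)$.

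Put $\phi(t)=N_1-2a-(2n+1)t$. By Lemma \ref{linear}, $h_1(t,0)-2a\le\phi(t)^+$. We claim that also $h_Y(t)\le\phi(t)^+$. Let $t_0$ be the zero of $\phi$, and put $u=m(m+2\nu)>\gamma_m$ and $\theta=\frac{2\nu-3}{2\nu+1}$. From $(2n-1)a\le N_0+\gamma_m$ we get
$$t_0\ge\frac{(m+1)(m+2\nu-1)M-2\gamma_m}{4n^2-1}=\frac M{2\nu+1}+\frac{\theta Mu-2\gamma_m}{4n^2-1}>\frac M{2\nu+1},$$
because $\theta M\ge2$. This proves the claim unless $Y$ is exceptional and $t=\nu$. In that case we need $\phi(\nu)\ge\nu$, by \eqref{exc}. For $\nu=2$ we have $a\le5$, so $\phi(2)\ge2$. For $\nu=3,4$ we have $\theta M\ge8$ and $8u\ge4n^2-1$. Hence $t_0-\nu\ge\frac34-\frac17$, and $\phi(\nu)\ge\nu$.

Lemma \ref{horace} with $b=0$ now gives $h_X(a+t)\le r^++\phi(t)^+$ for all $t\ge0$, with $a$ points tangent to $H$. Since $\phi(s-a)=\delta-r$, the choice $t=s-a$ gives $h_X(s)\le\delta^+$. If $\delta\le-\gamma_m$, then $s-a\ge t_0>0$, so this choice is allowed. If $\delta\ge\gamma_m$ and $s<a$, the choice $t=0$ shows that $a$ tangent points are independent, and we discard some of them.
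\end{proof}

\section{Main result}\label{s4}

\begin{remark}[\sc Strategy of the proof]
We write $X=\PP^m\times Y$, where $\PP^m$ is a factor of smallest dimension, and raise its degree by Proposition \ref{step}. Section \ref{s3} starts this induction. If $m=1$ and $Y$ is exceptional, then $H=Y$ is not good, so we exchange the roles of the two factors. We treat that case first.
\end{remark}

\begin{lemma}\label{small}
For $m=2,3,4$ and $e\ge2$, the product $\PP^m\times\PP^1$ is good in bi-degree $(3,e)$.
\end{lemma}
\begin{proof}
Here $Y=\PP^1$ and $M=e+1$. By Theorem \ref{known} and induction on $m$, $H$ is good. By Lemma \ref{linear}, $h_2(t)=0$ if $(2m+3)t\ge N_2=(m+1)M$.

Suppose that $M\ge7$ and $(m,M)\ne(2,7)$. We apply Proposition \ref{step}. For $m=2,3,4$, the number $N_1-N_2-2a$ is at least $\frac{7M}5,\frac{22M}7,\frac{50M}9$ respectively, while $(2n-1)\beta+1$ is at most $11,22,37$. So (II) holds. In (I), $t+b$ is at most
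$$\frac{22M+28}{35},\qquad\frac{50M+54}{63},\qquad\frac{95M+88}{99}.$$
In each case $2(t+b)<(m+1)\lfloor M/2\rfloor+1$. Since $b\le m$, Lemma \ref{bundle} gives (I).

In the remaining cases we use Lemma \ref{horace} directly. The table lists $(a,t;Z)$ for the two critical values of $s$, and $Z$ is omitted when empty. A dash means that the first entry leaves dimension at most $2$, so that Lemma \ref{free}(1) settles the second.
$$\begin{array}{c|ll|ll|ll}
M&\multicolumn{2}{c|}{m=2}&\multicolumn{2}{c|}{m=3}&\multicolumn{2}{c}{m=4}\\\hline
3&(2,2)&-&(4,2)&(4,2;\sJ)&(6,3)&(7,3)\\
4&(3,2)&(3,2;\sP)&(5,3)&(5,2;\sD,\sJ)&(8,4)&(9,4)\\
5&(4,3)&-&(7,4)&-&(11,4)&(11,4;\sP)\\
6&(4,4)&(5,4)&(8,4;\sP)&(9,5)&(13,5;\sJ)&-\\
7&(5,3;\sP,\sJ)&-&&&&
\end{array}$$
In every entry $h_2(t)=0$, and the lemma gives the expected value provided that $h_0$ and $h_1(t,b)$ are as expected. For $h_0$, this follows from Lemma \ref{free}(1) unless $Z$ contains a double point.

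If $b\le1$, tangency to $H$ is no restriction, since a line of $\PP^m$ lies in a hyperplane. Then $h_1$ is given by Theorem \ref{B}. Its only defective cases with $m\le4$ are $(m,e,s)=(4,2,4),(4,4,7)$, and these do not occur. Two entries have $b=2$.

For $(m,M)=(3,4)$, Lemma \ref{bundle} gives $h_1(2,2)=4$. On $H$, five $(3,2)$-points leave dimension $5$ and six leave $0$. By Lemma \ref{free}, the double point and the jet give $h_0=0$.

For $(m,M)=(2,7)$, apply Lemma \ref{horace} in bi-degree $(2,6)$ with $(a,b,t)=(4,0,1)$. It gives $h_1(3,2)\le1+\max\{14-8,4\}=7$, as expected.
\end{proof}

\begin{proposition}\label{m1}
Let $Y$ be admissible and good, with $\nu\ge2$. Let $d\ge2$, and assume that every factor $\PP^1$ of $Y$ has degree at least $d$. Then $X_{1,d}$ is good.
\end{proposition}
\begin{proof}
In Proposition \ref{step} we have $M=(2\nu+1)a+r$, $\beta\le\nu$, $N_1=dM$ and $N_2=(d-1)M$. The numbers $a,r,\beta$ do not depend on $d$. We use induction on $d$, starting from Lemma \ref{line1}. For $d\ge3$, condition (II) holds if $X_{1,d-2}$ is good and
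\begin{equation}\label{g1}
M-2a>(2\nu+1)\beta .
\end{equation}

{\sc Case $\nu=2$.} Lemma \ref{triangle} settles $d=2$. If $d\ge3$, then $Y$ is $\PP^2$ in degree at least $4$, or $\PP^1\times\PP^1$ with both degrees at least $3$. So $M\ge15$ and $M\ne17,18$, and $X_{1,2}$ is $2$-good. Also $a\ge3$, so $3a+r>5\beta$, which is \eqref{g1}. Proposition \ref{step} now applies in each degree from $3$ to $d$.

{\sc Case $Y=(\PP^1)^3$ in degrees $(2,2,2)$.} Here $d=2$, $N=81$ and $s=9$. Use Lemma \ref{horace} with $a=3$, $t=4$, and $Z$ a double point and a jet. On $Y$, three $(3,2)$-points leave dimension $6$ and four leave $0$. So $h_2(4)=0$, and $h_0=0$ by Lemma \ref{free}. Lemma \ref{line1} gives $h_1(4,2)=0$. As $\ell=6=2a$, we get $h_X(9)=0$.

{\sc The other cases with $\nu\ge3$.} We claim that $a\ge\nu$ and $(2\nu-3)(a-\beta)>3$.
\begin{itemize}
\item For $\nu=3$, either $M=30$ and $(a,\beta)=(4,1)$, or $M\ge35$ and $a\ge5$.
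\item For the cubic Veronese varieties with $\nu=5,6$, we have $(a,\beta)=(5,1),(6,3)$.
\item In all other cases $a\ge\nu+1$. For $\nu=4,5,6$ this holds because $M\ge60,105,168$. For $\nu\ge7$ it follows from \eqref{M}.
\end{itemize}
This proves the claim. Since either $r\ge2\beta-1$ or $(r,\beta)=(0,1)$, we deduce
\begin{equation}\label{g2}
(2\nu-3)a+2r-1>(2\nu+1)\beta .
\end{equation}
As $r\le2a$, this implies \eqref{g1}. Hence $M\ge(2\nu+3)\beta$, and $X_{1,1}$ is $\beta$-good by Lemma \ref{line1}. For $d=2$, inequality \eqref{g2} says that the threshold in (II) exceeds $(2\nu+3)a$. So $t\ge a+1$ there, and $h_2(t)=h_Y(t)=0$. Proposition \ref{step} therefore applies in every degree $d\ge2$.
\end{proof}

\begin{proposition}\label{m2}
Let $Y$ be good or exceptional, with all degrees at least $3$. Let $2\le m\le\nu$ and $d\ge3$, with $d=3$ if $(\nu,M)=(2,10)$. Assume that $X_{1,2}$ is good, and that $X_{m-1,d'}$ is good for all $d'\ge3$. Then $X_{m,d}$ is $(n-1)$-good.
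\end{proposition}
\begin{proof}
We use induction on $d$ and check the conditions of Proposition \ref{step}.

{\sc Condition (I).} Let $d=3$. By Lemma \ref{quadratic}, it suffices that $2a-2n+2\ge\gamma_m$. This is equivalent to
$$\binom{m+2}3M\ge\left(\binom{m+1}2+m\nu-1\right)(2n-1).$$
For $m\ge3$, the left side is at least $\frac{20}3m(\nu^2+1)$ by \eqref{M}. The right side is at most $\frac m2(3\nu+1)(4\nu-1)$, which is smaller. For $m=2$ we need $4M\ge(2\nu+2)(2\nu+3)$. This holds for $\nu\ge3$ by \eqref{M}, and for $\nu=2$ if $M\ge15$. If $(\nu,M)=(2,10)$, then $a=5$, and (I) concerns only $t+b\le6$. As $60-9\cdot6=\gamma_2$, Lemma \ref{quadratic} still applies.

In all cases $a\ge n-1$, and $a$ does not decrease with $d$. So (I) follows by induction for $d\ge4$.

{\sc Condition (II).} Put $B=N_1-N_2-2a$. It suffices to show that
\begin{equation}\label{g3}
B\ge(2n-1)(n-1)+1+\max\{2m(\nu-1),\gamma_m\}.
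\end{equation}
Indeed, (II) then follows from Lemma \ref{linear} for $d=3$, from Lemma \ref{quadratic} for $d=4$, and by induction for $d\ge5$. We have
$$B\ge\binom{m+d-2}{m-1}\left(1-\frac{2(m+d-1)}{d(2n-1)}\right)M ,$$
and this lower bound increases with $d$.

For $m\ge3$ it gives $B\ge\frac23m(m+1)(\nu^2+1)$. The right side of \eqref{g3} is at most $2\nu^2+15\nu+11$ for $m=3$, and at most $11\nu^2$ for $m\ge4$. So \eqref{g3} holds.

For $m=2$ it gives $B\ge\frac{6\nu+1}{2\nu+3}M$. The right side of \eqref{g3} is $28$ for $\nu=2$, and $2\nu^2+9\nu$ for $\nu\ge3$. Since $B$ is an integer, \eqref{g3} holds for $\nu=2$ and $M\ge15$. It also holds for $\nu=3$ and $M\ge35$, and for $\nu\ge4$ by \eqref{M}. If $(\nu,M)=(3,20)$ and $d\ge4$, then $B\ge58$, which is enough.

There remain $m=2$, $d=3$ and $(\nu,M)=(2,10),(3,20)$. Here (II) concerns $t\ge4$ and $t\ge7$, so $(2n+1)t-N_2$ is at least $6$ and $17$ respectively. Lemma \ref{linear} gives $h_2(t)=0$.
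\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{terracini}, we must show that $X$ is good. We use induction on $n$. The case $n=2$ is Theorem \ref{known}(1), so let $n\ge3$. Among the factors of smallest dimension $m$, choose one of smallest degree $d$, and write $X=\PP^m\times Y$. Then $Y$ is admissible and $\nu\ge\max\{2,m\}$. By induction or by Theorem \ref{known}(2), $Y$ is good or exceptional.

If $m=d=1$, use Lemma \ref{line1}. If $m=1$ and $d\ge2$, use Lemma \ref{small} or Proposition \ref{m1}. If $m\ge2$, all degrees are at least $3$. The varieties $X_{1,2}$ and $X_{m-1,d'}$, $d'\ge3$, are admissible of smaller dimension, hence good. The minimality of $d$ gives $d=3$ if $(\nu,M)=(2,10)$. So Proposition \ref{m2} applies.
\end{proof}

\section{Arbitrary surfaces}\label{s5}

We need a classical fact on developable families; see \cite{GH79}. Let $W(z)$ be a one-parameter family of subspaces of a vector space. Let $W'\supset W$ be spanned by the sections of $W$ and their derivatives. If $\dim W'/W=1$, then
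\begin{equation}\label{dev}
W=A\oplus\langle\psi,\psi',\dots,\psi^{(j)}\rangle
\end{equation}
for a constant space $A$ and a vector function $\psi$. Indeed, the kernel of the derivative $W\to W'/W$ is a family $W^-$ of hyperplanes of $W$. Either $W^-$ is constant or $(W^-)'=W$, and we use induction on $\dim W$.

\begin{proof}[Proof of Theorem \ref{C}]
Case (1) is defective, because the cube of a line is triple at two given points. In cases (2) and (3), the span of a general $(3,2)$-point projects into an osculating $\PP^2$ or $\PP^3$ of the curve. Hence $N-h_X(s)$ is at most $\lambda+3s$ or $\lambda+4s$, and there is a defect.

Conversely, assume that $h=h_X(s)>0$ and $\delta=5s-N+h>0$. Replace $X$ by a smooth model, with $S\subset H^0(X,L)$ free of base points. For an $s$-tuple $\xi$ of tangent directions $\xi_i=(p_i,[v_i])$, let $V_\xi\subset S$ be the space of forms through the corresponding $(3,2)$-points. Consider the pairs $(f,\xi)$ with $f\in V_\xi$ and $\dim V_\xi=h$. They form an irreducible variety $I$ of dimension $h+3s$, stable under permutations of the points. Let $\Omega\subset S$ be the closure of its image, and let $(f,\xi)\in I$ be general.

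Let $Z(f)$ be the set of tangent directions whose $(3,2)$-point annihilates $f$. The fibre of $I$ over $f$ is open in $Z(f)^s$. So each $\xi_i$ is a general point of a component $Z_i$ of $Z(f)$.

\medskip
{\sc Step 1: each $Z_i$ dominates a curve $\Gamma_i\subset X$.} The general fibre of the map $\Psi$ of \eqref{psi} has dimension $\delta$, and the image of $d\Psi$ is constant along it. So $V_\xi$ is constant along it. It suffices to show that some $p_i$ moves in the fibre, since then all do by symmetry.

Suppose not. Then $\ker d\Psi$ contains a non-trivial relation
$$\sum_i\big(c_i\varphi(p_i)+\partial_{u_i}\varphi(p_i)\big)=0,$$
which we may take to depend holomorphically on the points. Some $u_i$ is non-zero, because $s$ general points are dependent only if they span $S^*$. Differentiate the relation with respect to $p_i$ in the direction $v_i$. We obtain an element of $\ker d\Psi$ which moves $p_i$ in the direction $u_i$, a contradiction.

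Thus $p_i$ sweeps out a curve $\Gamma_i$, along which every form of $V_\xi$ is singular. Let $\mu\ge2$ be the multiplicity of $f$ along $\Gamma_i$. If $\mu=2$, then $Z_i$ is the curve of directions tangent to $\Gamma_i$. If $\mu\ge3$, it consists of all directions at points of $\Gamma_i$. Therefore
$$\codim\Omega=3s-\delta\ \text{ if }\mu=2,\qquad\codim\Omega=4s-\delta\ \text{ if }\mu\ge3 .$$

\medskip
{\sc Step 2: $\mu\ge3$.} Let $f_\varepsilon$ be an arc in $\Omega$ through $f$. Near a general point of $\Gamma_i=\{x=0\}$, we can write
$$f_\varepsilon=u_\varepsilon\big(x-\varepsilon g+O(\varepsilon^2)\big)^\mu,$$
where $u_\varepsilon$ is a unit. The function $g$ on $\Gamma=\bigcup\Gamma_i$ depends linearly on the tangent vector of the arc. Let $R$ be the space of these functions. Since $\xi$ can move freely, $g$ can take arbitrary values at the $p_i$. For $\mu=2$ it can also have arbitrary first derivatives there. So $\dim R\ge s$, and $\dim R\ge2s$ if $\mu=2$.

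The $k$-th derivative of $f_\varepsilon$ at $\varepsilon=0$ lies in $S$. Modulo $x^{\mu-k+1}$, it is a fixed non-zero multiple of $u_0g^kx^{\mu-k}$. In particular, $T_f\Omega$ consists of forms vanishing to order at least $\mu-1$ along $\Gamma$. Filtering $S$ by this order gives
\begin{equation}\label{powers}
\codim\Omega\ge\sum_{k=2}^\mu\dim R^k,
\end{equation}
where $R^k$ is spanned by the products of $k$ elements of $R$. On an irreducible curve, $\dim R^k\ge k(\dim R-1)+1$, as one sees from vanishing orders at a smooth point. Filtering $R$ by vanishing on the successive components of $\Gamma$, we get $\dim R^2\ge2\dim R-s$. If $\mu=2$, then \eqref{powers} gives $3s-\delta\ge3s$, which is false.

\medskip
{\sc Step 3: coincident curves.} By symmetry, the $\Gamma_i$ are all equal or pairwise distinct. Suppose that they are equal and $s\ge2$. Then
$$4s-\delta\ge\sum_{k=2}^\mu\big(k(s-1)+1\big).$$
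This forces $\mu=3$, $s=2$, $\delta=1$, $\dim R=2$ and $S|_\Gamma=u_0R^3$. So $\Gamma$ maps birationally onto a twisted cubic, $L\cdot\Gamma=3$, and $N=h+9\ge10$. Since $\Gamma$ moves through two general points, $\Gamma^2\ge1$. Hence
$$10\le N\le h^0(L)\le\sum_{j\ge0}h^0\big((L-j\Gamma)|_\Gamma\big)\le\sum_{j\ge0}(4-j\Gamma^2)^+\le10 .$$
Equality holds throughout, so $\Gamma$ is a smooth rational curve with $\Gamma^2=1$. Then $|\Gamma|$ defines a birational morphism to $\PP^2$. As $L-3\Gamma$ is effective and $h^0(L)=10$, the space $S$ is the system of plane cubics. This is case (1).

\medskip
{\sc Step 4: distinct curves.} From now on the $\Gamma_i$ are pairwise distinct, which includes $s=1$. As $\mu\ge3$, they do not depend on the directions. We claim that $\Gamma_1$ depends only on $p_1$.

Otherwise it moves with, say, $p_2$. Then $(p_1,q,p_3,\dots,p_s)$ is a general $s$-tuple for general $q\in\Gamma_1$, and $f$ is triple at all its points. So $f$ is singular along two distinct curves, one through $p_1$ and one through $q$. But $\Gamma_1$ is the only component of $\{f=0\}$ through either point. This proves the claim.

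Since $p_i$ is general on $\Gamma_i$, the $\Gamma_i$ are the fibres over general points $z_1,\dots,z_s$ of a rational map from $X$ to a curve $C$. The space $V_\xi$ consists of the forms which are triple along these fibres.

\medskip
{\sc Step 5: the projection.} Let $K=\CC(C)$ and identify $S$ with a space of rational functions on $X$. After choosing a $K$-basis of $KS$, a form is a vector of functions on $C$. For a subspace $\Sigma\subset S$, let $J_k(\Sigma)$ be the $K$-span of the vectors $(g,g',\dots,g^{(k-1)})$ with $g\in\Sigma$, and let $w_k(\Sigma)$ be its dimension.

Equivalently, $w_k(\Sigma)=\dim W_k(z)$, where $W_k(z)\subset\Sigma^*$ annihilates the forms vanishing to order $k$ along the fibre over a general $z$. We have $W_{k+1}=W_k'$, so the increments $w_1$, $w_2-w_1$, $w_3-w_2$ do not increase. They are positive if $W_3(z)\ne\Sigma^*$.

Let $\Sigma$ be the span of all the general $V_\xi$. Let $\Sigma_1$ be their span when only $z_s$ varies. Put $\lambda=N-\dim\Sigma$.

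Suppose that $w_1(\Sigma_1)=1$. Then the line $KV_\xi$ does not depend on $z_s$, and by symmetry it is constant. So, up to a common factor, $\Sigma$ is a linear series on $C$. Vanishing to prescribed orders at general points of a curve has maximal rank, by the non-vanishing of Wronskians. Hence $h=\dim\Sigma-3s$, and $\lambda+3s=N-h<\min\{N,5s\}$. This is case (2).

Otherwise $w_3(\Sigma_1)\ge2+1+1=4$. We claim that $w_3(\Sigma)=4$. For $s=1$ this follows from $N-h\le4$. For $s\ge2$, let $S_2\supset\Sigma_1$ be the space of forms which are triple over $z_1,\dots,z_{s-2}$. By symmetry, the last $(3,2)$-point is dependent on the others. So $V_\xi$ has codimension at most $9$ in $S_2$. This codimension is at least $w_3(S_2)+w_3(\Sigma_1)$, so $w_3(S_2)\le5$, and the third increment of $S_2$ is $1$.

Apply \eqref{dev} to $W_2(z)\subset S_2^*$. Then $A^\perp\subset S_2$ is a linear series on $C$. It contains $V_\xi$ as the sections vanishing to order $j+2$ at $z_{s-1}$ and $z_s$. Thus $2(j+2)\le9$, and $w_3(A^\perp)\le j+2\le4$. Since $\Sigma_1\subset A^\perp$, we get $J_3(\Sigma_1)=J_3(A^\perp)$, which does not depend on $z_{s-1}$. By symmetry it depends on none of the $z_i$, so it equals $J_3(\Sigma)$. This proves the claim.

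The increments of $\Sigma$ are therefore $2,1,1$. Apply \eqref{dev} to $W_1(z)\subset\Sigma^*$. Its constant part annihilates every $V_\xi$, so it is zero. Hence $W_1=\langle\psi,\psi'\rangle$, and $\Sigma$ maps the fibres onto the tangent lines of the curve $\psi$. Finally $h=\dim\Sigma-4s$, so $\lambda+4s=N-h<\min\{N,5s\}$. This is case (3).
\end{proof}

\begin{remark}
The centre $\PP(\Sigma^\perp)$ found in the proof is invariant under the projective automorphisms of $X$. For a Segre-Veronese embedding of $\PP^1\times\PP^1$ it is therefore empty, and none of the three cases can occur. This gives another proof of the theorem of \cite{CO20}.
\end{remark}

\end{document}
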